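\documentclass[11pt, a4paper]{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\parskip\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RS}{\mathrm{R}}
\newcommand{\sW}{\overline{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{\bf Base change and fixed points for $\Lambda$--buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the base change of $\Lambda$--buildings constructed by Schwer and Struyve is functorial for all isometric embeddings, whether or not they respect the apartment systems, and that it has a universal property when the morphism of ordered groups has cofinal image. We then show that base change to the reals detects fixed points of finitely generated groups. As an application, every finite group of isometries of a $\Lambda$--building fixes a point, with no condition on the order type of $\Lambda$.
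\end{abstract}

\section{Introduction}

A morphism $\Lambda\to\Lambda'$ of ordered abelian groups turns a $\Lambda$--tree into a $\Lambda'$--tree. This operation is characterized by a universal property, it carries every isometry along, and it reduces many questions about group actions to the case $\Lambda=\R$, see \cite{Chiswell, MS}.

Bennett \cite{Bennett} introduced $\Lambda$--buildings as the higher rank version of $\Lambda$--trees, and Schwer and Struyve \cite{SS} constructed base change for them. Their results have two restrictions. For a monomorphism, base change is functorial only for isometries that map apartments to apartments. And their reduction to the real case, which yields a fixed point theorem for finite groups, is carried out for Hahn products of copies of $\R$ over a well-ordered set. It passes from one Archimedean class of $\Lambda$ to a smaller one and needs this process to stop.

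Later work studies base change for the buildings of quasi-split groups (H\'ebert, Izquierdo and Loisel \cite{HIL}) and a notion of morphism of buildings based on morphisms of apartments (Appenzeller, Flamm and Jaeck \cite{AFJ}). For $\R$--buildings, complete or not, a finitely generated group has a fixed point if it has bounded orbits (Struyve \cite{Struyve}), or if each of its elements has a fixed point (Schillewaert \cite{Schillewaert}, see Theorem~\ref{thm:schillewaert} for the precise statement). We know of no corresponding results over a general $\Lambda$, even for finite groups.

In this paper we remove both restrictions.

\subsection{Our main results}

Fix a spherical root system $\RS$, not necessarily crystallographic, and let $F\subset\R$ be the field generated by the numbers $\langle\beta,\alpha^\vee\rangle$ with $\alpha,\beta\in\RS$. As in \cite{SS}, the groups $\Lambda,\Lambda'$ are non-zero totally ordered $F$--vector spaces, morphisms are $F$--linear and order preserving, and buildings carry the standard metric $d$. All buildings have type $\RS$. An \emph{isometric embedding} is any map that preserves $d$. For a finite non-empty set $S$ of isometries put
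$$
\delta_S(x)=\max_{s\in S}d(x,sx).
$$

\begin{Theorem}\label{mr1}
Let $e:\Lambda\to\Lambda'$ be a non-zero morphism.
\begin{enumerate}
\item There is a functor $X\mapsto X_e$ from $\Lambda$--buildings to $\Lambda'$--buildings, with all isometric embeddings as morphisms, and there are natural maps $\phi:X\to X_e$ with $d(\phi(x),\phi(y))=e(d(x,y))$. In particular the full isometry group of $X$ acts on $X_e$, and $\phi$ is equivariant.
\item Let $S$ be a finite set of isometries of $X$. For each $x'\in X_e$ there is an $x\in X$ with $e(\delta_S(x))\leq\delta_S(x')$.
\end{enumerate}
\end{Theorem}

The building $X_e$ is the base change of \cite{SS}, taken with respect to the maximal atlas of $X$. The point is that every isometric embedding respects maximal atlases. In many cases the choice of atlas does not matter at all.

\begin{Theorem}\label{mr2}
Assume that $e(\Lambda)$ is cofinal in $\Lambda'$, and let $\phi:X\to X'$ be the base change with respect to any atlas of $X$. Let $\psi$ be a map from $X$ to a $\Lambda'$--building $Y$ with $d(\psi(x),\psi(y))=e(d(x,y))$ for all $x,y$. Then $\psi=\psi'\circ\phi$ for a unique isometric embedding $\psi':X'\to Y$. Consequently $X'$ is canonically isometric to $X_e$.
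\end{Theorem}

The third result is the reduction to real buildings, for arbitrary $\Lambda$.

\begin{Theorem}\label{mr3}
Let $G$ be a group of isometries of a $\Lambda$--building $X$, generated by a finite set $S$. Assume that $G$ has no fixed point.
\begin{enumerate}
\item There is an $x\in X$ with $\delta_S(x)\leq 2\delta_S(z)$ for all $z\in X$.
\item For such an $x$, let $M$ be the convex subgroup of $\Lambda$ generated by $\delta_S(x)$, and let $e:M\to\R$ be the morphism with $e(\delta_S(x))=1$. Then $X_M=\{z\in X: d(x,z)\in M\}$ is a $G$--invariant $M$--building. On the $\R$--building $(X_M)_e$ one has $\delta_S\geq\frac12$, and the orbits of $G$ are unbounded.
\end{enumerate}
\end{Theorem}

Part 1 is the heart of the paper. It says that there is a smallest scale at which $G$ moves points, although $\Lambda$ may contain infinite descending chains of Archimedean classes. The Main Results are proved in Sections~\ref{sec:first} to~\ref{sec:third}.

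\subsection{Applications}

\begin{theorem}\label{thm:finite}
Every finite group of isometries of a $\Lambda$--building has a fixed point.
\end{theorem}

This is a special case of the following criterion, which also identifies the notion of boundedness for which the Bruhat--Tits fixed point theorem holds over $\Lambda$.

\begin{theorem}\label{thm:criterion}
Let $G$ be a group of isometries of a $\Lambda$--building $X$, generated by a finite set $S$. The following are equivalent.
\begin{itemize}
\item[(a)] $G$ has a fixed point.
\item[(b)] For each $x\in X$ there is an $m\in\N$ with $d(x,gx)\leq m\,\delta_S(x)$ for all $g\in G$.
\item[(c)] Each element of $G$ has a fixed point.
\end{itemize}
In particular, finitely generated torsion groups of isometries have fixed points.
\end{theorem}

The implication from (c) to (a), and with it the last sentence, uses the preprint \cite{Schillewaert}. Nothing else in the paper depends on that preprint. The applications are proved in Section~\ref{sec:applications}.

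\subsection{Examples}

Order $\Lambda'=\R\times\R$ lexicographically and let $e:\R\to\Lambda'$ be given by $t\mapsto(0,t)$. Let $X$ be the trivalent tree, with the atlas of all lines whose ends lie in a dense set $E$ of ends. Base change for this atlas adds points at infinite distance beyond the ends in $E$, and beyond no others. An isometry of $X$ that does not preserve $E$ therefore does not extend. So the passage to the maximal atlas in Main Result~\ref{mr1} cannot be avoided.

The same $e$ shows that Main Result~\ref{mr2} needs cofinality. Take $X=\R$, and a $\Lambda'$--tree $Y$ with two distinct apartments whose common segment contains a copy of $X$. Then the inclusion of $X$ in $Y$ has two extensions.

Finally, the translation of the line $\Lambda'$ by $(0,1)$ has bounded orbits and no fixed point. Thus (b) cannot be replaced by boundedness of orbits.

\section{Preliminaries}

\subsection{Apartments and buildings}

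Put $V=\mathrm{span}_F(\RS)$ and $\A=V\otimes_F\Lambda$. We use the full affine Weyl group $W=\sW\ltimes\A$. Primes indicate the corresponding objects over $\Lambda'$.

Let $\Phi^+$ be the set of linear forms on $V$ given by the positive coroots; if $\RS$ is not reduced, proportional forms are replaced by their sum. Put $\Phi=\Phi^+\cup-\Phi^+$. The standard metric is
$$
d(a,b)=\sum_{\alpha\in\Phi^+}|\alpha(b-a)|.
$$
We write $\alpha_i$ for the simple forms, $\omega_i$ for the dual basis of $V$, and $\cC=\{a:\alpha_i(a)\geq0\text{ for all }i\}$ for the fundamental Weyl chamber. Put $\rho=\sum_i\omega_i$ and $\ell=\sum_{\alpha\in\Phi^+}\alpha$. A subset of $\A$ is \emph{convex} if it is a finite intersection of half-apartments $\{\alpha\leq k\}$, where $\alpha\in\Phi$ and $k\in\Lambda$.

Let $\Gamma$ be the group of linear automorphisms of $V$ that permute $\Phi^+$. It permutes the $\alpha_i$ and the $\omega_i$. It also normalizes $\sW$, because the finite group of automorphisms of $\Phi$ contains only one reflection in each wall.

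Let $X$ be a set and $\cA$ a set of injections $\A\to X$, called \emph{charts}. Apartments and Weyl chambers of $X$ are images of $\A$ and $\cC$ under charts. By \cite[Theorem 3.3]{BSS}, the pair $(X,\cA)$ is a \emph{$\Lambda$--building} in the sense of \cite{Bennett,SS} if and only if the following hold.
\begin{itemize}
\item[(A1)] $\cA$ is invariant under precomposition with $W$.
\item[(A2)] For $f,g\in\cA$ the set $Z=f^{-1}(g(\A))$ is convex, and $f=gw$ on $Z$ for some $w\in W$.
\item[(A3)] Any two points lie in an apartment.
\item[(GG)] Any two germs of Weyl chambers with the same base point lie in an apartment.
\item[(CO)] Two Weyl chambers with the same base point and opposite germs lie in a unique apartment.
\end{itemize}
We use the following standard facts, see \cite{BSS} and \cite[Section 2]{SS}. Any two Weyl chambers have sub-Weyl chambers in a common apartment (A4). The germs at $x$ form a spherical building $\Delta_xX$, which need not be thick. A point and a germ $c$ of a Weyl chamber always lie in an apartment. The retraction centered at $c$ onto an apartment containing $c$ does not increase distances, and it restricts to an isomorphism on each apartment containing $c$.

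The \emph{vector distance} $\sigma(f(a),f(b))$ is the unique element of $\cC\cap\sW(b-a)$. It does not depend on the chart $f$, and $d=\ell\circ\sigma$. Put $\reg(x,y)=\min_i\alpha_i(\sigma(x,y))$, which is symmetric in $x$ and $y$. If $\reg(x,y)>0$, then all Weyl chambers at $x$ containing $y$ have the same germ, denoted by $\Delta_x(y)$.

\subsection{Base change, transfer and centers}\label{sec:quoted}

We need the following from \cite[Main Results 1--3]{SS} and their proofs.
\begin{itemize}
\item[(B1)] If $e$ is surjective, then identifying points at distance in $\ker e$ gives a $\Lambda'$--building $X'$. Its charts $f'$ are defined by $f'\circ e=\phi\circ f$ for $f\in\cA$.
\item[(B2)] If moreover $\ker e\neq0$, the fibers of $\phi$, with the induced metric, are $\ker e$--buildings.
\item[(B3)] If $e$ is an inclusion, form the quotient $X'$ of $\cA\times\A'$ in which $(f,a)$ is identified with $(g,wa)$ for $a\in Z'$. Here $Z,w$ are as in (A2), and $Z'\subset\A'$ is defined by the same inequalities as $Z$. Then $X'$ is a $\Lambda'$--building. Up to $W'$ its charts are the maps $f'(a)=(f,a)$, and $\phi\circ f=f'|_\A$.
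\end{itemize}
For general $e$ one performs (B1) and then (B3).

The theory of non-zero ordered $F$--vector spaces is complete and has quantifier elimination \cite[Chapter 1, \S7]{vdD}. So first-order statements pass from $\R$ to $\Lambda$, and statements with parameters in $\Lambda$ pass to any $\Lambda'\supset\Lambda$. We call this \emph{transfer}. It gives the following two facts. The first is elementary over $\R$, and the second is then Hoffman's error bound \cite{Hoffman}.
\begin{itemize}
\item[(L1)] A maximum of finitely many functions $\lambda+k$, with $\lambda\in V^*$ and $k\in\Lambda$, attains its minimum on every non-empty convex set on which it is bounded below.
\item[(L2)] For each finite $L\subset V^*$ there is a positive integer $\kappa$ with the following property. If a finite system of inequalities $\lambda_j\leq k_j$ with $\lambda_j\in L$ is solvable in $\A$, and $\lambda_j(a)\leq k_j+t$ for all $j$ and some $t\geq0$, then the system has a solution $a'$ with $d(a,a')\leq\kappa t$.
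\end{itemize}

In spherical buildings, convexity refers to the CAT(1) metric. The center conjecture was proved in \cite{MT, LR, RC}. In the form of \cite[Corollary 1.4]{RC} it says that a convex subcomplex of a thick spherical building is either a subbuilding, or contains a point fixed by all automorphisms of the building that preserve it.

\begin{lemma}\label{lem:center}
Let $K$ be a convex chamber subcomplex of a spherical building $B$. Assume that each panel lying in exactly one chamber of $K$ lies in at least three chambers of $B$. Then $K$ contains two opposite chambers, or the automorphisms of $B$ preserving $K$ fix a point of $K$.
\end{lemma}
\begin{proof}
By \cite{Scharlau}, see also \cite[Section 3.7]{KL}, $B$ is canonically the join of a sphere $\Sigma$ and a thick building $B_0$, either of which may be empty. The join of $\Sigma$ with a chamber of $B_0$ is a union of chambers of $B$ connected through panels that lie in only two chambers. By assumption, then, $K=\Sigma*K_0$ for a convex chamber subcomplex $K_0$ of $B_0$. If $B_0$ is empty or $K_0$ is a subbuilding, then $K$ contains an apartment. Otherwise the center conjecture gives a fixed point in $K_0$.
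\end{proof}

\subsection{Segments and pairs of apartments}

Put $[x,y]=\{z: d(x,z)+d(z,y)=d(x,y)\}$. In $\A$ this set consists of the points at which every $\alpha\in\Phi$ takes a value between $\alpha(x)$ and $\alpha(y)$. So it is the convex hull of $x$ and $y$.

\begin{lemma}\label{lem:segment}
The set $[x,y]$ lies in every apartment containing $x$ and $y$. In particular $z\in[x,y]$ is determined by $\sigma(x,z)$.
\end{lemma}
\begin{proof}
Let $z\in[x,y]$. Let $\tau_1,\tau_2$ be the germs of minimal Weyl simplices at $z$ containing $x$ and $y$ respectively. Choose a chart $h$ with $h(0)=z$ whose image contains both germs, and interior vectors $v_1,v_2\in V$ of the corresponding faces. For small $t>0$ we have $h(tv_1)\in[z,x]$ and $h(tv_2)\in[z,y]$. The triangle inequality then forces $z\in[h(tv_1),h(tv_2)]$. Hence no $\alpha\in\Phi$ is positive on both $v_1$ and $v_2$, which means that $\tau_1,\tau_2$ are faces of opposite chambers $c_1,c_2$ of $\Delta_zX$.

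In an apartment containing $c_1$ and $x$, the Weyl chamber with germ $c_1$ contains $x$. The same holds for $c_2$ and $y$. By (CO) there is an apartment in which $z$ lies in the convex hull of $x$ and $y$. Now apply (A2).
\end{proof}

\begin{lemma}\label{lem:stable}
Let $d(y,y')<\reg(x,y)$. Then $\reg(x,y')\geq\reg(x,y)-d(y,y')$ and $\Delta_x(y')=\Delta_x(y)$. Moreover, $x\in[y,p]$ implies $x\in[y',p]$.
\end{lemma}
\begin{proof}
Write $x=f(0)$ and $y=f(a)$ with $a\in\cC$. Let $f(a')$ be the image of $y'$ under the retraction onto $f(\A)$ centered at $\Delta_x(y)$. Then $\alpha_i(a')\geq\alpha_i(a)-d(y,y')>0$ for all $i$, which gives the first two claims. If $x\in[y,p]$, then by Lemma~\ref{lem:segment} the point $p$ lies in a Weyl chamber at $x$ with germ opposite $\Delta_x(y)$. The last claim follows from (CO).
\end{proof}

The first half of the next lemma is the covering result of \cite[Section 5]{SS}. We repeat the argument because it also yields the second half.

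\begin{lemma}\label{lem:pair}
For $f,g\in\cA$ there are finitely many apartments such that each pair $f(a),g(b)$ lies in one of them. There are also finitely many triples $(k_j,u_j,v_j)\in\Lambda\times\sW\times\sW$ with
$$
d(f(a),g(b))=\max_j\big(k_j+\ell(u_ja)+\ell(v_jb)\big)\quad\text{for all }a,b\in\A.
$$
\end{lemma}
\begin{proof}
Put $x=f(a)$ and $y=g(b)$. Choose a Weyl chamber at $x$ containing $y$, and a Weyl chamber $T_1=f(a+u^{-1}\cC)$ with opposite germ. By (CO) they lie in an apartment, and there the translate $T$ of $T_1$ based at $y$ contains $T_1$. Choose $T_2=g(b+v^{-1}\cC)$ with germ opposite that of $T$. By (CO) there is an apartment $A\supset T\cup T_2$. It is the convex hull of any two sub-Weyl chambers of $T_1$ and $T_2$, so it depends only on $(u,v)\in\sW\times\sW$. This proves the first claim.

For $p=f(a')\in T_1$ and $q=g(b')\in T_2$ we have, in $A$,
$$
d(p,q)=d(p,x)+d(x,y)+d(y,q)=k+\ell(ua')+\ell(vb')
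$$
with a constant $k$. Since translates of a Weyl chamber intersect, $k$ depends only on $(u,v)$. Given arbitrary $a'',b''\in\A$, choose $p,q$ as above with $u(a'-a'')\in\cC$ and $v(b'-b'')\in\cC$. Then
$$
d(f(a''),g(b''))\geq d(p,q)-\ell(u(a'-a''))-\ell(v(b'-b''))=k+\ell(ua'')+\ell(vb''),
$$
and equality holds for $(a'',b'')=(a,b)$.
\end{proof}

\section{Proof of the first Main Result}\label{sec:first}

We first describe the maximal atlas in terms of $\sigma$. Then we show that $d$ determines $\sigma$ up to $\Gamma$.

\subsection{The maximal atlas}

The maximal atlas of an $\R$--building was constructed by Parreau \cite{Parreau}. Its existence over any $\Lambda$ is stated in \cite{KT}. We give a proof, since we need the description below.

The sets $D_t=[-t\rho,t\rho]$, for $t>0$, exhaust $\A$. Lemma~\ref{lem:segment} has the following consequence.
\begin{itemize}
\item[$(*)$] Let $Y$ be a building over $\Lambda'\supseteq\Lambda$. Two maps $\A\to Y$ that preserve vector distances and agree at $\pm t\rho$ agree on $D_t$. In particular, each such map agrees on $D_t$ with a chart of $Y$.
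\end{itemize}

\begin{prop}\label{prop:max}
The set $\cA_{\max}$ of all maps $\A\to X$ that preserve vector distances is an atlas of $X$. It contains $\cA$ and defines the same vector distance.
\end{prop}
\begin{proof}
Axioms (A1) and (A3) are clear. By $(*)$ no new germs arise, so (GG) holds.

We prove (A2). Let $f,g\in\cA_{\max}$ and $Z=f^{-1}(g(\A))$. We may assume $f(0)=g(0)$. If $f(a)=g(b)$, then $b\in\sW a$. Put $B_t=\{a:|\alpha(a)|\leq t\text{ for all }\alpha\in\Phi\}$. This set is $\sW$--invariant, and $f,g$ agree on it with charts in $\cA$. Hence $Z\cap B_t$ is convex, and $f=gw_t$ on it for some $w_t\in\sW$. Some $w$ occurs for cofinally many $t$, and then $f=gw$ on $Z$.

Suppose that $\alpha\in\Phi$ is bounded above on $Z$ by $k$. We claim that it attains its maximum. Let $a\in Z$ with $\alpha(a)>0$, and write $a=\sum t_iu\omega_i$ with $u\in\sW$ and $t_i\geq0$. All $\alpha(u\omega_i)$ are non-negative. Deleting the terms with $\alpha(u\omega_i)=0$ gives a point of $[0,a]\subset Z$ with the same value of $\alpha$. Its coefficients satisfy $t_i\leq k/\alpha(u\omega_i)$, so it lies in $B_{t_0}$ for some $t_0$ independent of $a$. The claim now follows from (L1) on $Z\cap B_{t_0}$.

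Let $Z^+$ be the intersection of the half-apartments $\{\alpha\leq\max_Z\alpha\}$, over all $\alpha$ bounded above on $Z$. For $a\in Z^+$ and each $\alpha\in\Phi$ there is a $z_\alpha\in Z$ with $\alpha(z_\alpha)\geq\alpha(a)$. If $B_t$ contains all $z_\alpha$, then $a$ lies in every half-apartment containing the convex set $Z\cap B_t$. Thus $Z=Z^+$ is convex.

For (CO), let $f(\cC)$ and $g(-\cC)$ have opposite germs at $f(0)=g(0)$. By $(*)$ and (CO) for $\cA$, there is for each $t$ a chart $h_t\in\cA$ equal to $f$ on $[0,t\rho]$ and to $g$ on $[-t\rho,0]$. By $(*)$ again, $h_t=h_{t'}$ on $D_t$ for $t\leq t'$. So the $h_t$ define an element of $\cA_{\max}$ whose image contains both Weyl chambers. Uniqueness follows from (A2).
\end{proof}

\subsection{Isometric embeddings}

\begin{prop}\label{prop:rigid}
Let $\Lambda\subseteq\Lambda'$, and let $\psi$ be a distance preserving map from a $\Lambda$--building $X$ to a $\Lambda'$--building $Y$. There is a unique $\gamma\in\Gamma$ with $\sigma(\psi(x),\psi(y))=\gamma\,\sigma(x,y)$ for all $x,y\in X$.
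\end{prop}
\begin{proof}
It suffices to treat $X=\A$. Indeed, two apartments that share a Weyl chamber then have the same $\gamma$, and by (A4) so do any two apartments.

\emph{Step 1: reduction to a map $\A\to\A'$.} By Lemma~\ref{lem:segment}, $\psi(D_t)$ lies in an apartment. Choose a chart $g_t$ of it such that $\theta_t=g_t^{-1}\psi$ satisfies $\theta_t(0)=0$ and $\theta_t(t\rho)-\theta_t(-t\rho)\in\cC'$. If $a,b\in D_t$ and $b-a\in\cC$, then distances add along the chain $-t\rho,a,b,t\rho$. Hence $\theta_t(b)-\theta_t(a)$ lies in $\cC'$ and equals $\sigma(\psi(a),\psi(b))$. For $s\leq t$ and $a\in D_s$ this gives
$$
\theta_t(a)=\sigma(\psi(-s\rho),\psi(a))-\sigma(\psi(-s\rho),\psi(0)),
$$
which does not depend on $t$. We obtain $\theta:\A\to\A'$ with $\theta(0)=0$, $\theta(\cC)\subset\cC'$ and $\sigma(\theta(a),\theta(b))=\sigma(\psi(a),\psi(b))$. It remains to show that $\theta\in\Gamma$.

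\emph{Step 2: each $\beta\theta$ is a monotone function of one form.} Let $\beta\in\Phi^+$. The function $\beta\theta$ is monotone along every chain on which distances add. Fix $w\in\sW$, and write $a\preceq b$ if $b-a\in w\cC$. Any two pairs $a\preceq b$ and $a'\preceq b'$ lie between a common pair $p\preceq q$. Comparing with $\beta\theta(q)-\beta\theta(p)$, we see that $\beta\theta$ is non-decreasing for $\preceq$ on all of $\A$, or non-increasing on all of $\A$.

Let $U\subset V$ be the convex cone generated by the chambers along which $\beta\theta$ is non-decreasing. Then $\beta\theta(a+tv)\geq\beta\theta(a)$ for $v\in U$ and $t\geq0$, and $U$ contains one chamber from each opposite pair. If $U\neq V$, then $U$ lies in a half-space. The boundary of this half-space meets no open chamber, so it is a wall, and $U$ is the whole half-space. In either case there is an $\alpha_\beta\in\Phi^+$ such that $\beta\theta$ is a monotone function of $\alpha_\beta$.

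\emph{Step 3: these functions are isometries.} For $\alpha\in\Phi^+$ put
$$
d_\alpha(a,b)=|\alpha(a)-\alpha(b)|,\qquad d'_\alpha(a,b)=\sum_{\beta:\ \alpha_\beta=\alpha}|\beta\theta(a)-\beta\theta(b)|.
$$
Both have the form $|H(\alpha(a))-H(\alpha(b))|$ with $H$ monotone, and $\sum d_\alpha=\sum d'_\alpha$. Fix $\alpha$, and $v\in V$ on which $\alpha$ is the only vanishing form in $\Phi^+$. Given $a,b$, put $a^\pm=a\pm tv$ and $b^\pm=b\pm tv$ with $t$ large. The expression
$$
D(a^-,b^+)+D(b^-,a^+)-D(a^-,a^+)-D(b^-,b^+)
$$
equals $2D(a,b)$ if $D$ is $d_\alpha$ or $d'_\alpha$. It vanishes if $D$ is $d_{\alpha'}$ or $d'_{\alpha'}$ with $\alpha'\neq\alpha$. Therefore $d_\alpha=d'_\alpha$.

So $\beta\mapsto\alpha_\beta$ is surjective, hence a permutation of $\Phi^+$. It follows that $\beta\theta=\pm\alpha_\beta$, and the sign is $+$ because $\theta(\cC)\subset\cC'$. Thus $\theta$ is induced by a linear map of $V$ that permutes $\Phi^+$.
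\end{proof}

In particular, if $\psi$ is an isometric embedding of $\Lambda$--buildings and $f$ is a chart, then
$$
\psi_*f=\psi\circ f\circ\gamma^{-1}
$$
belongs to the maximal atlas of the target. This allows us to control displacement functions.

\begin{lemma}\label{lem:hoffman}
There is a positive integer $\kappa$, depending only on $\RS$, such that the following hold for every finite set $S$ of isometries of a $\Lambda$--building $X$.
\begin{enumerate}
\item The function $\delta_S$ attains its minimum on each apartment.
\item For $x,z\in X$ there is an $x'\in X$ with $\delta_S(x')\leq\delta_S(z)$ and $d(x,x')\leq\kappa\,\delta_S(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a chart. For $s\in S$ we have $sf(a)=(s_*f)(\gamma_sa)$ with $\gamma_s\in\Gamma$. By Lemma~\ref{lem:pair} for $\cA_{\max}$, the function $\delta_S\circ f$ is a maximum of finitely many functions $\lambda+k$, with $\lambda$ in the finite set $L=\{\ell u+\ell v\gamma: u,v\in\sW,\ \gamma\in\Gamma\}$. Part 1 follows from (L1). For part 2, choose $f$ with $x,z\in f(\A)$, and apply (L2) to the system $\delta_S\circ f\leq\delta_S(z)$ with $t=\delta_S(x)$.
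\end{proof}

For one elliptic isometry of an $\R$--building, a bound as in part 2 is proved in \cite{Schillewaert} by a different argument, which goes back to \cite{Parreau}.

\subsection{Functoriality}

Let $X_e$ be the base change of $(X,\cA_{\max})$. Let $\psi:X_1\to X_2$ be an isometric embedding, with associated $\gamma\in\Gamma$. In step (B1), $\psi$ descends to an isometric embedding of the quotients, which takes $f'\gamma^{-1}$ to $(\psi_*f)'$. So it suffices to treat step (B3), for any pair of atlases such that $\psi_*$ takes charts to charts.

If $Z,w$ are the data of (A2) for $f,g$, then $\gamma Z$ and $\gamma w\gamma^{-1}$ are those for $\psi_*f,\psi_*g$. Hence
$$
\psi_e(f,a)=(\psi_*f,\gamma a)
$$
is well defined. It preserves distances in each apartment, and therefore everywhere by (A3). The formula is compatible with composition and gives $\psi_e\phi=\phi\psi$. This proves part 1 of Main Result~\ref{mr1}.

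Part 2 is clear for step (B1), so we may again assume that $e$ is an inclusion. Let $x'\in f'(\A')$, $s\in S$ and $g=s_*f$. By Lemma~\ref{lem:pair} and (A2) there are finitely many charts $h_j$, convex sets $P_j,Q_j$ and elements $w_j,\tilde w_j\in W$ such that the $P_j\times Q_j$ cover $\A\times\A$, and such that $f=h_jw_j$ on $P_j$ and $g=h_j\tilde w_j$ on $Q_j$. By transfer the $P'_j\times Q'_j$ cover $\A'\times\A'$. By (B3) the same relations hold there for $f',g',h'_j$. So $\delta_S\circ f$ and $\delta_S\circ f'$ are defined by the same first-order formula with parameters in $\Lambda$. The first function has a minimum by Lemma~\ref{lem:hoffman}, and by transfer this is also the minimum of the second. This proves part 2. \qed

\section{Proof of the second Main Result}\label{sec:second}

The map $\psi$ factors uniquely through the quotient (B1) for $\Lambda\to e(\Lambda)$. We may therefore assume that $\Lambda$ is a cofinal subspace of $\Lambda'$. Let $\gamma$ be given by Proposition~\ref{prop:rigid}. After precomposing all charts of $Y$ with $\gamma$, we may assume $\gamma=1$. We give $Y$ its maximal atlas.

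Let $f$ be a chart of $X$. For each $t>0$ in $\Lambda$, choose a chart of $Y$ that agrees with $\psi f$ at $\pm t\rho$. By $(*)$ these charts are compatible on the sets $[-t\rho,t\rho]\subset\A'$, which exhaust $\A'$ by cofinality. So $\psi f$ extends to a unique chart $\tilde f$ of $Y$. We want to define $\psi'(f,a)=\tilde f(a)$.

Let $f=gw$ on $Z=f^{-1}(g(\A))$, with $Z$ non-empty. By (A2), the set on which $\tilde f$ and $\tilde gw$ agree is the intersection of a convex set with the fixed point set of an element of $W'$. The latter is an intersection of hyperplanes, so the set is convex. It contains $Z$, and we claim that it contains $Z'$. Indeed, let $Z\subset\{\alpha\leq k'\}$ with $k'\in\Lambda'$. By cofinality and (L1), $\alpha$ has a maximum $k\leq k'$ on $Z$. By transfer, $\alpha\leq k$ on $Z'$.

Hence $\psi'$ is well defined. It is isometric on each apartment, so it is an isometric embedding, and $\psi'\phi=\psi$. Any other isometric embedding $\psi''$ with $\psi''\phi=\psi$ preserves vector distances by Proposition~\ref{prop:rigid}, since it does so on $\phi(X)$. Then $\psi''f'$ is a chart extending $\psi f$, so it equals $\tilde f$. Thus $\psi''=\psi'$. The last assertion follows because $X'$ and $X_e$ have the same universal property. \qed

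\section{Proof of the third Main Result}\label{sec:third}

We write $\delta=\delta_S$. The main work is the following proposition.

\begin{prop}\label{prop:limit}
Let $G=\langle S\rangle$ act by isometries on a $\Lambda$--building $X$, with $S$ finite and $\Lambda$ countable. Assume that for each $\eps>0$ in $\Lambda$ there is an $x$ with $\delta(x)\leq\eps$. Then $G$ has a fixed point.
\end{prop}

We construct a fixed point $y$ in a larger building and then move it back towards $X$. The second step adapts Struyve's argument for the metric completion of an $\R$--building \cite{Struyve}. From there we take the idea of applying the center conjecture, in a suitable link, to the germs at $y$ that point into $X$. The circumcenter used there is not available over $\Lambda$, and Lemma~\ref{lem:hoffman} takes its place.

Until the proposition is proved, we assume that its hypotheses hold and that $G$ has no fixed point. We give $X$ its maximal atlas $\cA$.

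\subsection{A fixed point in the limit}

As $\Lambda$ is countable, there are $\eps_n>0$ with $\eps_{n+1}\leq\eps_n/2$ such that every positive element of $\Lambda$ exceeds some $\eps_n$. By Lemma~\ref{lem:hoffman} we can choose inductively points $x_n$ with $\delta(x_n)\leq\eps_n$ and $d(x_n,x_{n+1})\leq\kappa\eps_n$. Then $d(x_n,x_m)\leq2\kappa\eps_n$ for $m\geq n$.

Fix a non-principal ultrafilter on $\N$. The ultrapower ${}^*X$ is a ${}^*\Lambda$--building \cite[Section 6]{SS}. Let $N\subset{}^*\Lambda$ consist of the elements smaller in absolute value than all $\eps_n$. Put $\Lambda'={}^*\Lambda/N$, and let $Y$ be the $\Lambda'$--building obtained from ${}^*X$ by (B1). Then $\Lambda\subset\Lambda'$ and $X\subset Y$, and every positive element of $\Lambda'$ exceeds some $\eps_n$. We write $[p_n]$ and $[f_n]$ for the point and the chart of $Y$ defined by a sequence of points or charts of $X$. The group $G$ acts termwise on $Y$. It fixes the point $y=[x_n]$, and $d(y,x_n)\leq2\kappa\eps_n$.

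Let $\hat X$ be the set of points $[p_n]$ for which all $p_n$ lie in a single apartment of $X$. This set contains $X$ and is $G$--invariant. It has two further properties.
\begin{itemize}
\item[(i)] If $p,q\in\hat X$, then $[p,q]\subset\hat X$. Indeed, by Lemma~\ref{lem:pair} one apartment of $X$ contains $p_n$ and $q_n$ for almost all $n$, and we can apply Lemma~\ref{lem:segment}.
\item[(ii)] $G$ fixes no point of $\hat X$. Indeed, by Lemma~\ref{lem:hoffman} the function $\delta$ has a positive minimum on each apartment of $X$.
\end{itemize}

\subsection{The local structure at the limit point}

Let $K$ be the subcomplex of $\Delta_yY$ generated by the chambers $\Delta_y(p)$, where $p\in\hat X$ and $\reg(y,p)>0$. It is $G$--invariant. It is non-empty, since by Lemma~\ref{lem:stable} any $p\in X$ with $\reg(p,x_0)>2\kappa\eps_0$ has $\reg(p,y)>0$.

\begin{lemma}\label{lem:sum}
Let $h$ be a chart of $Y$ with $h(0)=y$. Let $v,v'\in V$ lie in the interiors of two chambers whose germs under $h$ belong to $K$. Then $h(t(v+v'))\in\hat X$ for all small $t>0$. Moreover, $K$ is convex.
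\end{lemma}
\begin{proof}
Let $\Delta_y(p)$, with $p\in\hat X$, be the germ corresponding to $v$. For small $t>0$ the point $z=h(2tv)$ lies in $[y,p]$, and $\reg(z,y)>0$. By Lemma~\ref{lem:stable} we get $z\in[x_n,p]$ for large $n$. So $z\in\hat X$ by (i). Likewise $h(2tv')\in\hat X$, and (i) gives $h(t(v+v'))\in\hat X$.

Any two chambers of $K$ are seen in such a chart $h$, by (GG). Consider the sum of the two corresponding open cones in $V\otimes_F\R$. Since $V$ is dense, the first claim shows that every chamber whose interior meets this sum gives a chamber of $K$. These closed chambers cover the closure of the sum. So $K$ contains every geodesic of length less than $\pi$ between points of the two given chambers.
\end{proof}

\begin{lemma}\label{lem:thick}
A panel that lies in exactly one chamber of $K$ lies in at least three chambers of $\Delta_yY$.
\end{lemma}
\begin{proof}
Let $c=\Delta_y(p)$, with $p\in\hat X$, be the chamber in question, and let $i$ be the type of the panel.

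We first find $q\in X$ with $c=\Delta_y(q)$. For large $n$ and $t=3\kappa\eps_n$, Lemma~\ref{lem:stable} gives $\reg(p,x_n)\geq t$. As in (i), there is an $f\in\cA$ with $f(0)=x_n$ such that $p$ is represented by a sequence in $f(\cC)$. The point $q=f(t\rho)$ lies in $[x_n,p]$, and $\reg(q,x_n)=t>d(x_n,y)$. By Lemma~\ref{lem:stable} we have $q\in[y,p]$ and $\reg(y,q)>0$. Hence $\Delta_y(q)=c$.

For each $n$ choose $f_n\in\cA$ with $f_n(0)=x_n$ and $q\in f_n(\cC)$. For a function $m:\N\to\N$ with $m(n)\geq n$, put $h_m=[f_{m(n)}]$. Then $h_m(0)=y$ and $q\in h_m(\cC')$, so $h_m(\cC')$ has germ $c$. Let $r_i$ be the simple reflection of type $i$, and let $c_m$ be the germ of $h_m(r_i\cC')$. This chamber contains the given panel and differs from $c$, so it is not in $K$. It suffices to find $m$ with $c_m\neq c_{\mathrm{id}}$.

Put $v=r_i\rho$ and $z_k=h_{\mathrm{id}}(\eps_kv)$. Then $\reg(y,z_k)=\eps_k$ and $\Delta_y(z_k)=c_{\mathrm{id}}\notin K$. By Lemma~\ref{lem:stable}, every point of $X$ has distance at least $\eps_k$ from $z_k$. In particular this holds for $f_n(\eps_kv)$, for all $n$ and $k$. As $z_k$ is represented by the sequence $(f_j(\eps_kv))_j$, we can choose for each $n$ an index $m(n)\geq n$ with
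$$
d\big(f_n(\eps_kv),f_{m(n)}(\eps_kv)\big)\geq\eps_k/2\quad\text{for all }k\leq n.
$$
Then $h_m(\eps_kv)\neq h_{\mathrm{id}}(\eps_kv)$ for all $k$. If $c_m$ and $c_{\mathrm{id}}$ were equal, these two points would coincide for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Let $\tau$ be a maximal $G$--invariant simplex of $K$, possibly empty. We claim that $K$ has chambers $c,c'\supset\tau$ that are opposite in the link of $\tau$. If $\tau$ is a chamber, we take $c=c'=\tau$. Otherwise, by Lemmas~\ref{lem:sum} and~\ref{lem:thick}, the link of $\tau$ in $K$ satisfies the hypotheses of Lemma~\ref{lem:center} inside the link of $\tau$ in $\Delta_yY$. A fixed point in it would give a larger invariant simplex. This proves the claim.

Choose a chart $h$ with $h(0)=y$ whose image contains $c$ and $c'$, such that $c$ is the germ of $h(\cC')$. Let $\tau$ correspond to the face spanned by the $\omega_i$ with $i\in J$. Put $v_0=\sum_{i\in J}\omega_i$ and $u=\rho-v_0$. For a small rational $\eta>0$, the vectors $v_0+\eta u$ and $v_0-\eta u$ are interior to the chambers corresponding to $c$ and $c'$. By Lemma~\ref{lem:sum}, $h(tv_0)\in\hat X$ for all small $t>0$.

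Each $s\in S$ fixes $y$ and stabilizes $\tau$. So its element of $\Gamma$ permutes the $\omega_i$ with $i\in J$, and fixes $v_0$. For small $t$ the points $h(tv_0)$ and $sh(tv_0)$ then lie in the same Weyl simplex and have the same vector distance from $y$. Hence they are equal. Since $S$ is finite, $G$ fixes $h(tv_0)$ for small $t>0$. This contradicts (ii).
\end{proof}

\subsection{The general case}

Let $X$, $G$ and $S$ be as in Main Result~\ref{mr3}, and suppose that part 1 fails. Then
\begin{equation}\label{eq:half}
\text{for each }x\in X\text{ there is a }z\in X\text{ with }0<2\delta(z)<\delta(x).
\end{equation}
Regard $X$ as a first-order structure with three sorts, for $\Lambda$, the points and the charts. The language consists of that of ordered $F$--vector spaces, the evaluation of charts, the metric, and the maps $s^{\pm1}$ for $s\in S$. It is countable, because $F$ is. Statement \eqref{eq:half} is first-order, and so are (A1)--(A3), (GG) and (CO). For (A2), note that a convex set can be described by at most one inequality for each $\alpha\in\Phi$. By the L\"owenheim--Skolem theorem we may pass to a countable elementary substructure. So we may assume that \eqref{eq:half} holds with $\Lambda$ countable.

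By \eqref{eq:half} the set $H=\{\lambda\in\Lambda:|\lambda|<\delta(x)\text{ for all }x\in X\}$ is a convex subgroup, and it contains no value of $\delta$. Thus $G$ acts without fixed point on the $\Lambda/H$--building given by (B1). But each positive $\lambda\notin H$ satisfies $\lambda\geq\delta(x)$ for some $x$. So Proposition~\ref{prop:limit} applies to this building, and we have a contradiction. This proves part 1.

We turn to part 2. The set $X_M$ is $G$--invariant because $\delta(x)\in M$. It is an $M$--building by (B2), or trivially if $M=\Lambda$. By part 1 of Main Result~\ref{mr1} the group $G$ acts on $(X_M)_e$. By part 2 of that result and the choice of $x$, we have $\delta\geq\frac12$ there.

Choose a scalar product on $V\otimes_F\R$ invariant under $\sW$ and $\Gamma$. It induces a CAT(0) metric on $(X_M)_e$ \cite{Parreau}. This metric is bi-Lipschitz equivalent to $d$, and it is $G$--invariant by Proposition~\ref{prop:rigid}. If $G$ had a bounded orbit, it would fix a point of the metric completion by the Bruhat--Tits theorem \cite[II.2.8]{BH}. Then $\delta$ would have infimum $0$ on $(X_M)_e$, which is not the case. \qed

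\section{Applications}\label{sec:applications}

\subsection{Fixed point theorems}

We use the following result on real buildings with their CAT(0) metric.

\begin{theorem}[{\cite[Theorem B]{Schillewaert}}]\label{thm:schillewaert}
Let a finitely generated group act isometrically on an $\R$--building of finite rank, not necessarily complete, with finite linear image on the Euclidean factor. If each element fixes a point, then the group fixes a point.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume (a). Then (c) is trivial. By Lemma~\ref{lem:hoffman} there is a fixed point within $\kappa\delta_S(x)$ of any $x$. So (b) holds, even with the constant $m=2\kappa$, which depends only on $\RS$.

Now assume that (a) fails, and take $x$, $M$ and $e$ from Main Result~\ref{mr3}. If (b) held, the orbit of $\phi(x)$ in $(X_M)_e$ would be bounded, which is impossible.

Suppose that (c) holds. By Lemma~\ref{lem:hoffman} for the set $\{g\}$, each $g\in G$ fixes a point within $\kappa\,d(x,gx)$ of $x$. This point lies in $X_M$, so $g$ fixes a point of $(X_M)_e$. The directions of the Euclidean factor of $(X_M)_e$ occur in every apartment, and $G$ preserves vector distances up to the finite group $\Gamma$. Hence each such direction has a finite orbit, and the linear image of $G$ is finite. Theorem~\ref{thm:schillewaert} now contradicts $\delta_S\geq\frac12$.

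A torsion group satisfies (c) by Theorem~\ref{thm:finite}, which we prove next.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
With $S=G$, condition (b) holds for $m=1$, and (b) implies (a).
\end{proof}

\subsection{Fixed points under base change}

\begin{cor}
Let $G$ be a finitely generated group of isometries of a $\Lambda$--building $X$, and let $e:\Lambda\to\Lambda'$ be a morphism.
\begin{enumerate}
\item If $e$ is injective, then $G$ has a fixed point in $X_e$ if and only if it has one in $X$.
\item If $e$ is surjective and $G$ has a fixed point in $X$, for instance if $G$ is finite, then $\phi$ maps the fixed point set of $G$ in $X$ onto the one in $X_e$.
\end{enumerate}
\end{cor}
\begin{proof}
Part 1 follows from Main Result~\ref{mr1}. For part 2, let $S$ be a finite generating set and let $\phi(x)$ be fixed, so that $\delta_S(x)\in\ker e$. Lemma~\ref{lem:hoffman} gives a fixed point $x'$ with $d(x,x')\in\ker e$, that is, with $\phi(x')=\phi(x)$.
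\end{proof}

We close with a question that our method leaves open. The factor $2$ in Main Result~\ref{mr3} can be replaced by any rational $q>1$, because starting from $x$ the value of $\delta_S$ can drop by a factor $q$ only finitely often. We have not been able to decide whether $\delta_S$ always attains its minimum. The proof of Proposition~\ref{prop:limit} needs the limit point to be fixed, so that $G$ acts on its residue.

\end{document}
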